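\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\on}{\overline{\nabla}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tM}{\overline{M}}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\grad}{grad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Constant curvature hypersurfaces: a short proof]{A short proof of the classification of constant curvature hypersurfaces of a product of two space forms}
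\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the Kim--Nikolayevsky--Tojeiro classification of the hypersurfaces of dimension at least three and constant sectional curvature in a product of two space forms.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a space form, the Gauss equation alone determines the algebraic type of the shape operator of a hypersurface of constant sectional curvature and dimension $n\ge3$, and the description of such hypersurfaces is classical (see, e.g., \cite{DT}).

When the ambient space is a product $\tM^{n+1}=\tM^k(\kappa_1)\times\tM^{n-k+1}(\kappa_2)$ of two space forms, the answer came in several stages. The case $\kappa_1=0\ne\kappa_2$ was settled in \cite[Theorems~7.1 and 7.2]{MaT} for $k=1$ and in \cite[Theorems~8, 11 and 12]{CT} for $k\ge2$. The products $\mathbb S^2\times\mathbb S^2$ and $\mathbb H^2\times\mathbb H^2$ were treated in \cite{LVWY1} and \cite{LVWY2}, and the latter paper also covers $n\ge4$ when $|\kappa_1|=|\kappa_2|$. The general case is due to Kim, Nikolayevsky and Tojeiro \cite{KNT1}.

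The purpose of this article is to give a simpler proof of their theorem. We state it here in qualitative form, and in full detail as Theorem~\ref{thm:main} in Section~\ref{sec:class}. Throughout, $M^n$ is connected, the factors of $\tM^{n+1}$ are complete and simply connected, a one-dimensional factor counts as flat, and $\kappa_2\ne0$. If also $\kappa_1\neq0$, the standard models of the factors place $\tM^{n+1}$ in a pseudo-Euclidean space $\br^{n+3,\sigma}$, whose index $\sigma$ is the number of negative $\kappa_i$.

\begin{maintheorem}[\cite{KNT1}]\label{thm:A}
Let $f\colon M^n\to\tM^{n+1}$, $n\ge3$, be a smooth hypersurface with constant sectional curvature $\kappa$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\kappa_1\kappa_2\ne0$, then $\kappa=\frac{\kappa_1\kappa_2}{\kappa_1+\kappa_2}$, and there are two possibilities:
\begin{enumerate}[label={\rm(i.\alph*)}]
\item $\kappa_1+\kappa_2<0$, and $f(M^n)$ is open in the section of $\tM^{n+1}\subset\br^{n+3,\sigma}$ by a degenerate hyperplane through the origin;
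\item $n=3$, $k=2$, $\kappa_1\kappa_2>0$, and $f$ arises from a hypersurface of constant curvature $\varepsilon/2$ in $\tM^2(\varepsilon)\times\tM^2(\varepsilon)$, $\varepsilon=\pm1$, by rescaling the metrics of the factors.
\end{enumerate}
\item If $\kappa_1=0$, then $f$ is one of the hypersurfaces listed in \cite{MaT} for $k=1$ and in \cite{CT} for $k\ge2$.
\end{enumerate}
\end{maintheorem}

The proof of (i) in \cite{KNT1} applies the theory of flat bilinear forms of Cartan and Moore to normal spaces of several signatures. It treats separately the cases $n\ge4$, $n=\rk S=3$, and $n=3$ with $\rk S=2$, where $S$ is the shape operator. The second case depends on \cite[Lemma~6(a)]{KNT2}, and a parametrisation from \cite{CT2} is used to show that the last two cannot meet on one hypersurface.

None of these tools is needed here. We first show, for all dimensions and signs at once, that the constant $\kappa(\kappa_1+\kappa_2)-\kappa_1\kappa_2$ vanishes (Lemma~\ref{lem:kappa}). Apart from immediate cases, it is the product of two functions that solve the same nontrivial linear differential equation. The Gauss equation then says that $\Lambda^2S$ is a constant multiple of $\Lambda^2T$, for an explicit tensor $T$ of rank at least $n-1$. If $\rk T\ge3$, linear algebra determines $S$, and (i.a) follows. Otherwise we are in case (i.b).

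Sections~\ref{sec:ex} and~\ref{sec:resc} describe the two families in (i). In Section~\ref{sec:flat} the same argument gives (ii) for $k\ge2$. For $k=1$, assertion (ii) is simply a reference to the classification in \cite{MaT}; as in \cite{KNT1}, it is quoted and not reproved.

\begin{remark}
The examples, the rescaling procedure, the formula for $S$ in case (i.a), and the use of a light-like normal field of constant direction all come from \cite{KNT1}; we only shorten their derivations. The proof of Lemma~\ref{lem:kappa} extends an idea from \cite[Proposition~4]{CT}, where one component of the Codazzi equation is compared with a derivative of the Gauss equation for $n=3$ and $\kappa_1=0$. The case $n=\rk S=3$ of that lemma is attributed in \cite{KNT1} to \cite[Lemma~6(a)]{KNT2}, whose proof we have not seen.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

We recall the structure equations of a hypersurface $f\colon M^n\to\tM^{n+1}$, $2\le k\le n-1$ (see \cite{LTV}). We identify $X\in TM^n$ with $f_*X$, and write $\pi_1,\pi_2$ for the projections onto the tangent spaces of the factors. Let $\xi$ be a local unit normal field, with shape operator $S$, and set
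\[
\xi_i=\pi_i\xi,\qquad r=\|\xi_1\|^2,\qquad t=\|\xi_2\|^2=1-r,\qquad \zeta=\xi_2-t\xi .
\]
The functions $r$ and $t$ are smooth on all of $M^n$, and $\zeta$ is the tangent part of $\xi_2$. If $\cR X$ denotes the tangent part of $\pi_2X$, then
\begin{equation}\label{eq:proj}
\pi_1X=(I-\cR)X-\ip{X}{\zeta}\xi,\qquad \pi_2X=\cR X+\ip{X}{\zeta}\xi .
\end{equation}
Since the $\pi_i$ are parallel for the connection $\on$ of $\tM^{n+1}$, we have
\begin{equation}\label{eq:der}
\on_X\xi_i=-\pi_iSX,\qquad \grad r=2S\zeta,\qquad \nabla_X\zeta=(tI-\cR)SX .
\end{equation}

At a point $x\in M^n$, write $\xi=\sqrt r\,N_1+\sqrt t\,N_2$, where $N_i$ is a unit vector tangent to the $i$-th factor (arbitrary if $\xi_i=0$). Let $V_i\neq0$ be the orthogonal complement of $N_i$ in the tangent space of that factor, and let $E_3=\sqrt r\,N_2-\sqrt t\,N_1$. Then
\[
T_xM^n=V_1\oplus V_2\oplus\br E_3,\qquad \zeta=\sqrt{rt}\,E_3,
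\]
and this orthogonal splitting is smooth where $rt\ne0$. On the three summands $\cR$ acts as $0$, $1$ and $r$. Hence the tensor
\[
T=\kappa_1(I-\cR)-\kappa_2\cR
\]
acts on them as $\kappa_1$, $-\kappa_2$ and $\tau:=\kappa_1t-\kappa_2r$.

With $(X\wedge Y)Z=\ip{Y}{Z}X-\ip{X}{Z}Y$, the equations of Gauss and Codazzi read
\begin{gather}
R(X,Y)=\kappa_1\,(I-\cR)X\wedge(I-\cR)Y+\kappa_2\,\cR X\wedge\cR Y+SX\wedge SY,\label{eq:gauss}\\
(\nabla_XS)Y-(\nabla_YS)X=\ip{Y}{\zeta}TX-\ip{X}{\zeta}TY.\label{eq:codazzi}
\end{gather}
From now on, $E_1\in V_1$ and $E_2\in V_2$ are unit vectors. By \eqref{eq:gauss},
\begin{equation}\label{eq:gauss3}
\begin{aligned}
R(E_1,E_2)&=SE_1\wedge SE_2,\\
R(E_1,E_3)&=SE_1\wedge SE_3+\kappa_1t\,E_1\wedge E_3,\\
R(E_2,E_3)&=SE_2\wedge SE_3+\kappa_2r\,E_2\wedge E_3.
\end{aligned}
\end{equation}

The only algebraic fact we need is the one behind the classical Beez--Killing rigidity theorem.

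\begin{lemma}\label{lem:BK}
Let $S,T$ be endomorphisms of a finite-dimensional real vector space, and let $c\ne0$. If $\rk T\ge3$ and $SX\wedge SY=c\,TX\wedge TY$ for all $X,Y$, then $c>0$ and $S=\pm\sqrt c\,T$.
\end{lemma}

\begin{proof}
Let $p=\rk T$. Choose a basis $(e_i)$ such that $Te_1,\dots,Te_p$ are independent and $Te_i=0$ for $i>p$. For distinct $i,j,l\le p$, the vector $Se_i$ lies in both $\Span(Te_i,Te_j)$ and $\Span(Te_i,Te_l)$, so $Se_i=s_iTe_i$. Then $s_is_j=c$ for distinct $i,j\le p$. As $p\ge3$, all the $s_i$ equal the same square root of $c$. For $i>p$ we have $Se_i\wedge Se_1=Se_i\wedge Se_2=0$, so $Se_i=0$.
\end{proof}

\section{The examples}\label{sec:ex}

In this section $\kappa_1\kappa_2\ne0$, $\kappa_1+\kappa_2<0$ and $\kappa^{-1}=\kappa_1^{-1}+\kappa_2^{-1}$. Thus either $\sigma=1$ and $\kappa>0$, or $\sigma=2$ and $\kappa<0$. Write $\br^{n+3,\sigma}=W_1\oplus W_2$ and $z=z_1+z_2$, where $W_i$ is Euclidean or Lorentzian and the $i$-th factor of $\tM^{n+1}$ is a component of $\{z_i\in W_i:\ip{z_i}{z_i}=\kappa_i^{-1}\}$. For a light-like vector $w$ with $w_1,w_2\ne0$, consider the open subset
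\[
\Sigma_w=\{z\in\tM^{n+1}:\ \ip{z_1}{w_1}=-\ip{z_2}{w_2}>0\}
\]
of $\tM^{n+1}\cap w^\perp$.

\begin{proposition}\label{prop:ex}
Each connected component of $\Sigma_w$ is open in $\Sigma_w$ and is the image of an isometric embedding $\phi\colon\tM^n(\kappa)\to\tM^{n+1}$, given by \eqref{eq:phi} below.
\end{proposition}

\begin{proof}
Let $\delta=\ip{w_1}{w_1}=-\ip{w_2}{w_2}$. The set $\Sigma_w$ does not change if we multiply $w$ by a positive number, or if we interchange the factors and replace $w$ by $-w$. So we may assume $\delta\in\{0,1\}$. Let $P$ be a complement of $\br w$ in $w^\perp$, with $P=\Span(w_1,w_2)^\perp$ if $\delta=1$. It is nondegenerate, of dimension $n+1$ and index $\sigma-1$. Hence each component of $Q=\{p\in P:\ip{p}{p}=\kappa^{-1}\}$ is a copy of $\tM^n(\kappa)$. For $p\in Q$, put
\begin{equation}\label{eq:phi}
\phi(p)=p+h(p)w,\qquad
h(p)=\begin{cases}
\big(\ip{p_2}{p_2}-\kappa_2^{-1}\big)^{1/2}&\text{if }\delta=1,\\[1ex]
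\dfrac{\kappa_2^{-1}-\ip{p_2}{p_2}}{2\ip{p_2}{w_2}}&\text{if }\delta=0.
\end{cases}
\end{equation}
The function $h$ is smooth on $Q$. Indeed, if $\delta=1$, then $w_2$ is time-like, so $\kappa_2<0$ and $\ip{p_2}{p_2}\ge0$. If $\delta=0$, then both $w_i$ are light-like, so $\sigma=2$ and $\kappa<0$. In this case $\ip{p_2}{w_2}=0$ would give $\ip{p_1}{w_1}=0$, hence $\ip{p_i}{p_i}\ge0$ for both $i$, contrary to $\ip{p}{p}<0$.

As $w$ is light-like and orthogonal to $P$, the graph $\phi$ is an isometric embedding of $Q$ in $w^\perp$. It satisfies $\ip{\phi_2}{w_2}\ne0$, $\ip{\phi_2}{\phi_2}=\kappa_2^{-1}$ and $\ip{\phi_1}{\phi_1}=\kappa^{-1}-\kappa_2^{-1}=\kappa_1^{-1}$. By connectedness, the image of a component of $Q$ either lies in $\Sigma_w$ or misses it. Finally, any $z\in\Sigma_w$ can be written as $p+sw$ with $p\in Q$, and the conditions $\ip{z_2}{z_2}=\kappa_2^{-1}$ and $\ip{z_2}{w_2}<0$ force $s=h(p)$. So $\Sigma_w\subset\phi(Q)$.
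\end{proof}

Up to the order of the factors, the maps \eqref{eq:phi} are those of \cite[Examples~1 and 2]{KNT1}.

\section{A rescaling procedure}\label{sec:resc}

Let now $n=3$, $k=2$ and $\kappa_1\kappa_2\ne0$. To \emph{rescale} a hypersurface $f$ means to keep the map $f$ and multiply the metrics of the two factors by constants $a_1,a_2>0$. Put
\[
K=\ip{SE_1}{E_1}\ip{SE_2}{E_2}-\ip{SE_1}{E_2}^2 .
\]

\begin{proposition}\label{prop:resc}
Suppose that $\tau\equiv0$. Then $\kappa_1\kappa_2>0$, and $M^3$ has constant sectional curvature if and only if
\begin{equation}\label{eq:bal}
K=\kappa_1t=\kappa_2r .
\end{equation}
In that case the curvature is $\frac{\kappa_1\kappa_2}{\kappa_1+\kappa_2}$ and $\rk S=2$. Moreover, \eqref{eq:bal} is preserved by rescaling.
\end{proposition}

\begin{proof}
From $\kappa_1t=\kappa_2r$ and $r+t=1$ we get $r,t>0$, $\kappa_1\kappa_2>0$ and $r=\frac{\kappa_1}{\kappa_1+\kappa_2}$. As $r$ is constant, \eqref{eq:der} gives $SE_3=0$, so $S$ preserves $V_1\oplus V_2$. By \eqref{eq:gauss3}, the curvature operator is diagonal in the basis $E_i\wedge E_j$, with eigenvalues $K$, $\kappa_1t$ and $\kappa_2r$. This proves all but the last assertion.

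Rescaling changes neither $\on$ nor the lines $V_i$. Marking the new objects by a prime, and setting $L=(r/a_1+t/a_2)^{1/2}$, we have
\[
\xi'=\frac1L\Big(\frac{\xi_1}{a_1}+\frac{\xi_2}{a_2}\Big),\quad
r'=\frac{r}{a_1L^2},\quad t'=\frac{t}{a_2L^2},\quad
\kappa_i'=\frac{\kappa_i}{a_i},\quad E_i'=\frac{E_i}{\sqrt{a_i}}\quad(i=1,2).
\]
Since $\ip{\cdot}{\xi'}'=L^{-1}\ip{\cdot}{\xi}$, the second fundamental form $\ip{\on_XY}{\xi}$ is divided by $L$. Thus each of the three terms in \eqref{eq:bal} is divided by $a_1a_2L^2$.
\end{proof}

\section{The classification}\label{sec:class}

Here is the detailed form of Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:main}
Let $f\colon M^n\to\tM^k(\kappa_1)\times\tM^{n-k+1}(\kappa_2)$, $n\ge3$, $\kappa_2\ne0$, be a smooth hypersurface with constant sectional curvature $\kappa$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\kappa_1=0$ and $k=1$, then $f$ belongs to the list in \cite[Theorems~7.1 and 7.2]{MaT}.
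\item If $\kappa_1=0$ and $k\ge2$, then $\kappa=0$, and on an open dense set $f$ is locally a product $\id_{\br^{k-1}}\times g$, where $g$ is a flat hypersurface of $\br\times\tM^{n-k+1}(\kappa_2)$. If $\kappa_2>0$, then either $k=n-1$, or $k=n-2$ and $f$ is everywhere locally the product of $\id_{\br^k}$ with a flat surface of $\tM^3(\kappa_2)$.
\item If $\kappa_1\ne0$, then $\kappa_1+\kappa_2\neq0$, $\kappa=\frac{\kappa_1\kappa_2}{\kappa_1+\kappa_2}$, and there are two possibilities:
\begin{enumerate}[label={\rm(iii.\alph*)}]
\item $\kappa_1+\kappa_2<0$ and $f=\phi\circ\psi$, where $\phi$ is an embedding from Proposition~\ref{prop:ex} and $\psi\colon M^n\to\tM^n(\kappa)$ is a local isometry (an isometry onto an open set if $f$ is injective);
\item $n=3$, $k=2$, $\kappa_1\kappa_2>0$, and $f$ is a rescaling of a hypersurface of $\tM^2(\varepsilon)\times\tM^2(\varepsilon)$, $\varepsilon=\pm1$, with constant curvature $\varepsilon/2$ and $\rk S\equiv2$.
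\end{enumerate}
\end{enumerate}
\end{theorem}

Item (i) is the quoted result of \cite{MaT} and is not used below. Item (ii) is proved in Section~\ref{sec:flat}. The hypersurfaces of $\tM^2(\varepsilon)\times\tM^2(\varepsilon)$ that occur in (iii.b) are listed in \cite[Theorem~1.1]{LVWY1} and \cite[Theorem~1.1]{LVWY2}.

The main step is to find $\kappa$.

\begin{lemma}\label{lem:kappa}
If $2\le k\le n-1$, then the constant $D=\kappa(\kappa_1+\kappa_2)-\kappa_1\kappa_2$ is zero.
\end{lemma}

\begin{proof}
Put $c_1=\kappa-\kappa_1t$ and $c_2=\kappa-\kappa_2r$, so that $D=\kappa_2c_1+\kappa_1c_2$. By \eqref{eq:gauss3},
\begin{equation}\label{eq:three}
SE_1\wedge SE_2=\kappa\,E_1\wedge E_2,\qquad SE_i\wedge SE_3=c_i\,E_i\wedge E_3\quad(i=1,2).
\end{equation}
If $rt\equiv0$, then by connectedness one of the $\xi_i$, say $\xi_1$, vanishes identically. Then $\pi_1S=0$ by \eqref{eq:der}, so $SE_1=0$ because $S$ is symmetric. Hence $\kappa=c_1=0$. As $t=1$, this gives $\kappa_1=0$ and $D=0$.

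We may therefore work at a point where $rt\ne0$. If $SE_1,SE_2,SE_3$ are dependent there, the three bivectors in \eqref{eq:three} span at most a line, so two of the numbers $\kappa,c_1,c_2$ vanish. If $c_1=c_2=0$, then $D=0$. If $\kappa=c_i=0$, then $\kappa_i=0$, and again $D=0$.

Otherwise, extend $E_1,E_2$ to smooth unit sections of $V_1,V_2$ on a neighbourhood where $rt\neq0$ and the $SE_i$ stay independent. By \eqref{eq:three}, each $SE_i$ lies in the two planes $\Span(E_i,E_j)$, $j\ne i$. So $SE_i=\la_iE_i$, where the $\la_i$ are smooth and nonzero, and
\[
\la_1\la_2=\kappa,\qquad\la_1\la_3=c_1,\qquad\la_2\la_3=c_2 .
\]
In particular $\la_1c_2=\kappa\la_3$ and $\la_1^2c_2=\kappa c_1$. Consider the functions
\[
u=\la_1^2+\kappa_1-\kappa,\qquad v=\frac{c_2}{r}=\frac{\kappa}{r}-\kappa_2 .
\]
Their product is $D$, because
\[
r\,uv=\kappa(c_1-c_2)+\kappa_1c_2=\kappa(\kappa_2r-\kappa_1t)+\kappa_1(\kappa-\kappa_2r)=rD .
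\]
We differentiate them along $\zeta$. By \eqref{eq:der}, $\nabla_{E_1}\zeta=t\la_1E_1$ and $\zeta(r)=2rt\la_3$. The $E_1$-component of \eqref{eq:codazzi}, with $X=\zeta$ and $Y=E_1$, is therefore
\[
\zeta(\la_1)-t\la_1(\la_3-\la_1)=-\kappa_1rt .
\]
As $\la_1\la_3=\kappa-\kappa_1t$, this says that $\zeta(\la_1)=-tu$. Consequently
\[
\zeta(u)=-2t\la_1u,\qquad \zeta(v)=-\frac{2t\kappa\la_3}{r}=-2t\la_1v .
\]
Hence $0=\zeta(D)=-4t\la_1D$, and $D=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(iii)}]
Since $\kappa_1\kappa_2\ne0$, Lemma~\ref{lem:kappa} gives $\kappa_1+\kappa_2\ne0$ and $\kappa=\frac{\kappa_1\kappa_2}{\kappa_1+\kappa_2}$. Substitute $R(X,Y)=\kappa\,X\wedge Y$ in \eqref{eq:gauss}, and expand $X\wedge Y$ using $I=(I-\cR)+\cR$. As $(\kappa_1+\kappa_2)(\kappa-\kappa_i)=-\kappa_i^2$, the result is
\begin{equation}\label{eq:square}
(\kappa_1+\kappa_2)\,SX\wedge SY=-\,TX\wedge TY .
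\end{equation}
The rank of $T$ is $n$ where $\tau\ne0$, and $n-1$ elsewhere. Let $\Omega$ be the open set where $\rk T\ge3$.

\smallskip
\underline{Case 1. $\Omega\ne\varnothing$.} By \eqref{eq:square} and Lemma~\ref{lem:BK}, we have $\kappa_1+\kappa_2=-m^2$ for some $m>0$, and at each point of $\Omega$ exactly one of the two unit normals satisfies
\[
mS=T .
\]
By continuity, these normals form a smooth field $\xi$ on $\Omega$.

We claim that $\Omega=M^n$. This is clear if $n\ge4$. If $n=3$, then $\Omega=\{\tau\ne0\}$. Since $\tau=\kappa_1+m^2r$, on $\Omega$ we have $\grad\tau=2m^2S\zeta=2m\tau\zeta$, so $\log|\tau|$ has bounded gradient. Thus $\tau$ cannot reach zero along a path of finite length that starts in $\Omega$, and the claim follows.

Write $f=f_1+f_2$, with $f_i$ taking values in $W_i$. By \eqref{eq:proj} and the identities $\ip{\xi}{f_i}=0$, differentiation in $\br^{n+3,\sigma}$ gives
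\[
d\xi(X)=-SX+\ip{X}{\zeta}(\kappa_1f_1-\kappa_2f_2),\qquad
d(\kappa_1f_1-\kappa_2f_2)(X)=TX+m^2\ip{X}{\zeta}\xi .
\]
Hence the field $\eta=m\xi+\kappa_1f_1-\kappa_2f_2$ satisfies
\[
d\eta(X)=m\ip{X}{\zeta}\,\eta .
\]
Integrating along paths, we see that $\eta$ is everywhere a positive multiple of a fixed vector $w$. Moreover,
\[
\ip{\eta}{\eta}=m^2+\kappa_1+\kappa_2=0,\qquad \ip{\eta}{f_1}=1,\qquad\ip{\eta}{f_2}=-1 .
\]
So $w$ is light-like, $w_1,w_2\ne0$, and $f(M^n)\subset\Sigma_w$. Proposition~\ref{prop:ex} now gives (iii.a), with $\psi=\phi^{-1}\circ f$. As $\psi$ is an open map, $f(M^n)$ is open in $\tM^{n+1}\cap w^\perp$.

\smallskip
\underline{Case 2. $\Omega=\varnothing$.} Then $n=3$, $k=2$ and $\tau\equiv0$. By Proposition~\ref{prop:resc}, the $\kappa_i$ have a common sign $\varepsilon$ and $f$ satisfies \eqref{eq:bal}. Rescaling with $a_i=|\kappa_i|$ gives a hypersurface of $\tM^2(\varepsilon)\times\tM^2(\varepsilon)$ that still satisfies \eqref{eq:bal}. By the same proposition, it has constant curvature $\varepsilon/2$ and a shape operator of rank $2$. The inverse rescaling returns $f$, which proves (iii.b).
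\end{proof}

\section{Hypersurfaces of $\br^k\times\tM^{n-k+1}(\kappa_2)$}\label{sec:flat}

Lemmas~\ref{lem:BK} and~\ref{lem:kappa} also yield item (ii), which is the content of \cite[Theorems~8, 11 and 12]{CT}.

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(ii)}]
Lemma~\ref{lem:kappa} gives $\kappa=0$, so \eqref{eq:gauss} becomes
\begin{equation}\label{eq:flat}
SX\wedge SY=-\kappa_2\,\cR X\wedge\cR Y .
\end{equation}
Where $r\ne0$, we have $SE_2\wedge SE_3\ne0$ and $SE_1\wedge SE_2=SE_1\wedge SE_3=0$, so $S$ vanishes on $V_1$. By \eqref{eq:der}, $\on_X\xi_1$ is then orthogonal to $V_1$, that is, proportional to $\xi_1$. Hence $V_1=\xi_1^\perp\subset\br^k$ is locally a fixed subspace $\br^{k-1}$ tangent to $f$. In the interior of $\{r=0\}$, the whole of $\br^k$ is tangent to $f$. So on an open dense set $f$ is locally a cylinder $\id_{\br^{k-1}}\times g$, and $g$ is flat because $M^n$ is.

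If $\kappa_2>0$, then \eqref{eq:flat} and Lemma~\ref{lem:BK} force $\rk\cR\le2$. But $\rk\cR$ is $n-k$ where $r=0$, and $n-k+1$ elsewhere. So either $k=n-1$, or $k=n-2$ and $r\equiv0$. In the latter case $\br^k$ is everywhere tangent to $f$, which gives the last assertion.
\end{proof}

\begin{remark}
Let $f$ be a flat hypersurface of $\br^k\times\mathbb H^{n-k+1}$ with $1\le k\le n-3$. Equations \eqref{eq:proj} and \eqref{eq:flat} hold for $k=1$ as well, and $\rk\cR\ge3$. So $S=\cR$ for a suitable $\xi$, by Lemma~\ref{lem:BK}. The computation in Case~1, with $\kappa_1=0$ and $m=1$, shows that the light-like normal field $\xi+f_2$ is proportional to a fixed vector $w$. Hence $\ip{f}{w}$ is constant, which recovers the description of these hypersurfaces in \cite{KNT1} as sections by degenerate affine hyperplanes.
\end{remark}

\end{document}
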